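\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\cH}{\mathcal{H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Well-posedness for Hamilton--Jacobi equations with impacts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove a comparison principle for kinetic Hamilton--Jacobi equations in a smooth bounded domain, with the boundary condition given by Newton's impact law and any restitution coefficient in $[0,1]$. The Hamiltonian is superlinear, and has to be convex only in the normal direction and only at grazing states. There is no transversality assumption, so trajectories may graze the wall, slide along it, or hit it infinitely often in finite time. As consequences, we characterize the value function of the optimal control of a particle with impacts, and we obtain the Freidlin--Wentzell large deviation principle for the Langevin process with elastic or inelastic reflection. An explicit example shows that quasi-convexity is not enough for comparison.
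\end{abstract}

\noindent{\bf AMS Class. Numbers.} 35F21, 49L25, 35B51, 70F35, 60F10.

\section{Notation and Terminology}

The set $\Omega\subset\R^d$ is open and bounded, with $C^3$ boundary. The function $\rho\in C^3(\overline\Omega)$ agrees near $\partial\Omega$ with the distance to $\partial\Omega$, so that $n:=-D\rho$ extends the exterior unit normal. The boundary of the phase space $\mathcal D:=\overline\Omega\times\R^d$ is the union of
\[
\Gamma_\pm:=\{(x,v):x\in\partial\Omega,\ \pm v\cdot n(x)>0\}\quad\text{and}\quad \Gamma_0:=\{(x,v):x\in\partial\Omega,\ v\cdot n(x)=0\}.
\]
We call $\Gamma_0$ the grazing set. Points of $Q:=\mathcal D\times[0,T)$ are written $Z=(x,v,t)$, and $Z\in\Gamma_+$ means $(x,v)\in\Gamma_+$. We fix $e\in[0,1]$ and set, on $\Gamma_+\cup\Gamma_0$,
\[
R_xv:=v-(1+e)(v\cdot n(x))\,n(x),\qquad RZ:=(x,R_xv,t).
\]
Thus $R$ is the identity on $\Gamma_0$, it maps $\Gamma_+$ into $\Gamma_-\cup\Gamma_0$, and $|R_xv|\le|v|$.

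A $C^1$ function $\phi$ is an upper (lower) test for $u$ at a point if $u-\phi$ has there a local maximum (minimum) relative to the domain of $u$. The semicontinuous envelopes of $u$ are $u^*$ and $u_*$, and $\langle v\rangle:=(1+|v|^2)^{1/2}$. The exponents $m,m'>1$ are conjugate, that is, $(m-1)(m'-1)=1$. The letters $C$ and $c$ stand for positive constants which may vary from line to line. The elementary properties of penalized maxima (\cite[Section 3]{CIL}) are used without comment.

\section{Introduction}

A particle which is accelerated by a control, and bounces on $\partial\Omega$ according to the law $v\mapsto R_xv$, leads to the problem
\begin{equation}\label{HJ}
\begin{cases}
\cH[u]:=u_t-v\cdot D_xu+H(x,v,t,D_vu)=0&\text{in }\Omega\times\R^d\times(0,T),\\
u=u\circ R&\text{on }\Gamma_+\times(0,T),\\
n\cdot D_vu=0&\text{on }\Gamma_0\times(0,T).
\end{cases}
\end{equation}
The last condition is the infinitesimal form of the one before it. The case $e=1$ is specular reflection, and $e=0$ describes completely inelastic impacts. We show that \eqref{HJ} is well posed in the viscosity sense, and apply this to optimal control and to large deviations.

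The main difficulty is at the grazing set, where even the uncontrolled dynamics is ill posed. Trajectories exist (Paoli and Schatzman \cite{PS}), but they need not be unique, even for $C^\infty$ data (Schatzman \cite{S}, Ballard \cite{Ba}).

Systems with impacts are basic examples of hybrid systems. Dynamic programming for the latter was developed by Branicky, Borkar and Mitter \cite{BBM}, and uniqueness was proved by Dharmatti and Ramaswamy \cite{DR} and by Barles, Dharmatti and Ramaswamy \cite{BDR}. Those results assume that the dynamics is transversal to the jump set, and that jumps land at a positive distance from that set. Both assumptions fail near $\Gamma_0$. The trajectories which they exclude are relevant for optimality, as Clark and Oprea \cite{CO} showed for the bouncing ball.

The theory of junctions and interfaces (Barles, Briani and Chasseigne \cite{BBC}, Imbert and Monneau \cite{IM}, Lions and Souganidis \cite{LS}, Barles and Chasseigne \cite{BC}) does not cover \eqref{HJ} either. It relies on coercivity in the derivative normal to the interface, while here this derivative enters linearly, with a coefficient that vanishes on $\Gamma_0$. For control of the acceleration with state constraints instead of impacts, see Achdou, Mannucci, Marchi and Tchou \cite{AMMT} and Achdou \cite{A}. We know of no earlier comparison principle for \eqref{HJ}.

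A bounded upper semicontinuous $u:Q\to\R$ is a \emph{subsolution} of \eqref{HJ} if every upper test $\phi$ at a point $Z$ with $t>0$ satisfies
\begin{equation}\label{def}
\cH[\phi](Z)\le0,\quad\text{or}\quad Z\in\Gamma_+\text{ and }u(Z)\le u(RZ),\quad\text{or}\quad Z\in\Gamma_0\text{ and }n\cdot D_v\phi(Z)\le0 .
\end{equation}
A \emph{supersolution} is bounded and lower semicontinuous, and satisfies the reversed inequalities for lower tests. A solution is both.

We assume that, for some $m>1$ and $c_0,C_0>0$, and all $Z\in Q$, $p,q\in\R^d$ and $\mu\in[1/2,1]$,
\begin{gather}
|H(Z,0)|\le C_0,\qquad |H(Z,p)-H(Z,q)|\le C_0(1+|v|+|p|^{m-1}+|q|^{m-1})|p-q|,\label{H1}\\
\mu H(Z,p/\mu)-H(Z,p)\ge(1-\mu)(c_0|p|^m-C_0),\label{H2}\\
Z\mapsto H(Z,p)/(1+|p|^m)\ \text{ is continuous at each point, uniformly in }p,\label{H3}
\end{gather}
and that
\begin{equation}\label{H4}
s\mapsto H(Z,p+sn(x))\ \text{ is convex whenever } Z\in\Gamma_0 .
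\end{equation}
Condition \eqref{H2} is an integrated form of $p\cdot D_pH-H\ge c_0|p|^m-C_0$. A non-convex example is $H=|p|^2-|M(x)p|$, where the matrix $M\not\equiv0$ is continuous and $Mn=0$ on $\partial\Omega$. The initial datum satisfies
\begin{equation}\label{g}
g\in C(\mathcal D)\text{ is bounded},\qquad g=g\circ R\ \text{ on }\Gamma_+ .
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{H1}--\eqref{H4}. If $u$ is a subsolution and $w$ is a supersolution of \eqref{HJ}, and $u(\cdot,0)\le w(\cdot,0)$, then $u\le w$ in $Q$. For each $g$ as in \eqref{g}, there is exactly one solution with $u(\cdot,0)=g$.
\end{theorem}

For coercive junction problems with Kirchhoff conditions, no convexity is needed \cite{LS}. The situation here is different.

\begin{proposition}\label{counter}
Let $d=1$, $e=1$ and $H(p)=p^4-p^2+10p$, which is quasi-convex and satisfies \eqref{H1}--\eqref{H3}. There are an interval $\Omega$ and a time $T>0$ for which comparison fails.
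\end{proposition}

For the applications, let $b:\R^{2d}\to\R^d$ be locally Lipschitz with $|b|\le C\langle v\rangle$, and let $\sigma$ be a continuous $d\times d$ matrix field with $\sigma$ and $\sigma^{-1}$ bounded. Consider
\begin{equation}\label{dyn}
dX_s=V_s\,ds,\qquad dV_s=(b(X_s,V_s)+\alpha_s)\,ds+\sqrt\ep\,\sigma(X_s,V_s)\,dB_s-n(X_s)\,dK_s ,
\end{equation}
where $B$ is a Brownian motion. A solution starting from $(x,v)\in\mathcal D$ has $X_s\in\overline\Omega$, $V$ and $K$ right-continuous with left limits, and $(X_0,V_{0-},K_{0-})=(x,v,0)$. The reaction $K$ is nondecreasing, $dK$ is carried by $\{s:X_s\in\partial\Omega\}$, and
\[
V_s=R_{X_s}V_{s-}\ \text{ if }(X_s,V_{s-})\in\Gamma_+,\qquad V_s=V_{s-}\ \text{ otherwise.}
\]
A \emph{trajectory} is a solution with $\ep=0$ and an integrable control $\alpha$. Given a horizon $t$, we write $Z_s:=(X_s,V_s,t-s)$.

Let $L\in C(Q\times\R^d)$ satisfy $c|\alpha|^{m'}-C\le L(Z,\alpha)\le C(1+|\alpha|^{m'})$, and let $L/(1+|\alpha|^{m'})$ be continuous in $Z$ uniformly in $\alpha$.

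\begin{theorem}\label{control}
Assume \eqref{g}. The value function
\[
u(x,v,t):=\inf\Big\{\int_0^tL(Z_s,\alpha_s)\,ds+g(X_t,V_t)\Big\},
\]
where the infimum is over all trajectories starting from $(x,v)$, is continuous. It is the unique solution of \eqref{HJ} with $u(\cdot,0)=g$ for $H(Z,p)=-b\cdot p+\sup_\alpha(-\alpha\cdot p-L(Z,\alpha))$.
\end{theorem}

\begin{theorem}\label{LDP}
Fix $(x,v)\in\mathcal D$ and $S>0$. For $\ep\in(0,1]$, let $(X^\ep,V^\ep)$ be any weak solution of \eqref{dyn} on $[0,S]$ with $\alpha=0$, starting from $(x,v)$. As $\ep\to0$, the $X^\ep$ satisfy the large deviation principle in $C([0,S];\overline\Omega)$ with speed $1/\ep$ and good rate function
\[
I(\xi):=\inf\Big\{\frac12\int_0^S|\sigma^{-1}(X_s,V_s)\alpha_s|^2ds:\ \text{trajectories from $(x,v)$ with }X=\xi\Big\}.
\]
\end{theorem}

Uniqueness in law is not assumed. Reflected Langevin processes were constructed by Bossy and Jabir \cite{BoJ} for $e=1$ in smooth domains, and by Bertoin \cite{Be} and Jacob \cite{J} for inelastic impacts on the half-line. Large deviations are well understood for first-order reflected diffusions (see Kobylanski \cite{K} and the references there), but we have not found a result for \eqref{dyn}. Note that $I$ vanishes on \emph{every} uncontrolled trajectory, so the noise makes no selection among them at the exponential scale.

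Our results concern one smooth constraint and superlinear Hamiltonians. Corners and bounded control sets are not covered.

\subsection*{Organization of the paper}
Section 3 treats a stationary problem in the two normal variables. In Section 4 we reduce Theorem \ref{main} to that problem. Theorems \ref{control} and \ref{LDP} are proved in Section 5, and Proposition \ref{counter} in Section 6.

\section{A lemma at the grazing point}

We first record what the usual doubling of variables gives. The statement is local, and we also use it for time-independent functions with $\Omega=(0,\infty)$.

\begin{lemma}\label{doubling}
Assume \eqref{H1} and \eqref{H3}, and let $\kappa>0$ and $Z_0\in Q$ with $t_0>0$. Let $u$ and $-w$ be bounded and upper semicontinuous near $Z_0$. Suppose that $\cH[\phi]+\kappa(1+|D_v\phi|^m)\le0$ for all upper tests for $u$ at points $Z$ with $(Z,u(Z))$ close to $(Z_0,u(Z_0))$. Suppose also that $\cH[\phi]\ge0$ for all lower tests for $w$ at points $Z$ with $(Z,w(Z))$ close to $(Z_0,w(Z_0))$. Then $u-w$ has no local maximum at $Z_0$.
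\end{lemma}

\begin{proof}
Otherwise maximize $u(Z)-w(Z')-|Z-Z'|^2/2\ep-|Z-Z_0|^2$ near $(Z_0,Z_0)$. As $\ep\to0$, the maximum points satisfy $Z,Z'\to Z_0$, $u(Z)\to u(Z_0)$, $w(Z')\to w(Z_0)$ and $|Z-Z'|^2/\ep\to0$. With $p=(v-v')/\ep$, the two inequalities give
\[
\kappa(1+|p+o(1)|^m)\le \frac{|v-v'||x-x'|}{\ep}+o(1)+H(Z',p)-H(Z,p+o(1))\le o(1)(1+|p|^m),
\]
which is impossible.
\end{proof}

Now let $P=(z,\zeta)$, where $z\ge0$ is the distance to the wall and $\zeta\in\R$ is the inward velocity. In these variables $\Gamma_+=\{z=0,\ \zeta<0\}$ and $\Gamma_0=\{0\}$. Given $h:\R\to\R$, we set $h_\kappa(p):=h(p)+\kappa(1+|p|^m)$.

\begin{lemma}\label{key}
Let $h$ be convex with $|h'(p)|\le C(1+|p|^{m-1})$ a.e., and let $\kappa,\delta_0>0$. Let $U$ and $-W$ be bounded and upper semicontinuous in a neighborhood of $0$ in $\{z\ge0\}$, with $U(0)=W(0)=0$. Assume that, in this neighborhood,
\begin{itemize}
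\item[(i)] $U(0,\zeta)\le U(0,-e\zeta)$ and $W(0,\zeta)\ge W(0,-e\zeta)$ for $\zeta<0$;
\item[(ii)] if $\phi$ is an upper test for $U$ at $P\notin\Gamma_+$ and $U(P)>-\delta_0$, then either $-\zeta\phi_z+h_\kappa(\phi_\zeta)\le0$, or $P=0$ and $\phi_\zeta\ge0$;
\item[(iii)] if $\phi$ is a lower test for $W$ at $P\notin\Gamma_+$ and $W(P)<\delta_0$, then either $-\zeta\phi_z+h(\phi_\zeta)\ge0$, or $P=0$ and $\phi_\zeta\le0$.
\end{itemize}
Then $U-W$ has no local maximum at $0$.
\end{lemma}

The proof produces a lower test for $W$ at $0$ which violates (iii). Step 1 is the counterpart of the tangential inequality for subsolutions in \cite{BBC}. Step 3 rests on the fact, familiar from Barron and Jensen \cite{BJ}, that a minimum of subsolutions of a convex equation is a subsolution.

\begin{proof}
Suppose that $U\le W$ near $0$. Subtracting $|P|^2$ from $U$ preserves (i), and it preserves (ii) near $0$ if $\kappa$ is halved. We may therefore assume that $U<W$ on $N\setminus\{0\}$, where $N:=\{z\ge0,\ |P|\le r\}$ and $r$ is small. Since $h$ lies above an affine function,
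\[
\ell(a):=\sup_{q}\,(-aq-h_\kappa(q))\le C(1+|a|^{m'}).
\]

\emph{Step 1. There is $p>0$ with $h_{\kappa/2}(p)<0$.} For $\gamma,\theta,\ep>0$, let $\phi:=(\zeta^2/2+\gamma z)/\ep-\theta\zeta$, and let $P_\ep$ maximize $U-\phi$ over $N$. As $\ep\to0$, we have $P_\ep\to0$ and $U(P_\ep)\to0$. Moreover,
\begin{equation}\label{sign}
\phi(0,\zeta)>\phi(0,-e\zeta)\ \text{ for }\zeta<0,\qquad\phi_\zeta(0)<0 .
\end{equation}
By (i) and \eqref{sign}, $P_\ep\notin\Gamma_+$, and the first alternative in (ii) holds. Hence
\[
0\ge-\zeta\phi_z+h_\kappa(\phi_\zeta)\ge-\zeta\phi_z+\gamma\phi_\zeta-\ell(-\gamma)=-\gamma\theta-\ell(-\gamma).
\]
Letting $\theta\to0$ and using the continuity of $\ell$, we get $\ell(-\gamma)\ge0$ for all $\gamma\ge0$.

Let $p_0$ minimize $h_\kappa$ over $[0,\infty)$. There is $\gamma\in\partial h_\kappa(p_0)$ with $\gamma\ge0$ and $\gamma p_0=0$, and then $h_\kappa(p_0)=-\ell(-\gamma)\le0$. Any $p$ slightly larger than $p_0$ has the required property. We fix it, and decrease $r$ so that $|p\zeta|<\delta_0/4$ and $W>-\delta_0/4$ on $N$.

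\smallskip
\emph{Step 2. A lower bound for $U$.} For $A\ge1$, let $\Sigma_A:=\{2Az\ge(\zeta^+)^2\}$ and $\lambda_A(P):=|\zeta|+\sqrt{Az}$. We claim that there are $C_1,\delta_1>0$, independent of $A$, such that
\begin{equation}\label{low}
U(\bar P)\ge-C_1A^{m'-1}\lambda_A(\bar P)\qquad\text{if }\bar P\in\Sigma_A\text{ and }A^{m'-1}\lambda_A(\bar P)<\delta_1 .
\end{equation}
By upper semicontinuity it is enough to consider $\bar P=(\bar z,\bar\zeta)$ with $\bar z>0$. Write $\lambda=\lambda_A(\bar P)$. Let $P(s)=(z(s),\zeta(s))$ solve $\dot z=\zeta$, $\dot\zeta=a(s)$, $P(0)=0$, where $a=A$ until $\zeta$ reaches $(A\bar z+\bar\zeta^2/2)^{1/2}$, and $a=-A$ from then on.

This path arrives at $\bar P$ at a time $S\le3\lambda/A$. On $[0,S]$ it satisfies $|\zeta(s)|\le\lambda$ and $z(s)\le\lambda^2$, and $z(s)\ge\bar z$ whenever $\zeta(s)<0$. Also $\int_0^S\ell(a)^+ds\le C_1A^{m'-1}\lambda$. We choose $\delta_1$ so small that the path stays in $\{|P|<r\}$ and $C_1\delta_1<\delta_0/2$.

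For small $\theta>0$, let $(P,s)$ maximize over $N\times[0,S]$ the function
\[
U(P)-\phi(P,s)+\int_0^s\ell(a)+2A\theta s,\qquad\text{where }\ \phi(P,s):=\frac{|P-P(s)|^2}{2\ep}-\theta\zeta .
\]
The value at $(0,0)$ is $0$, so the maximum is nonnegative and $U(P)>-\delta_0$. Moreover $|P-P(s)|^2/\ep\to0$ as $\ep\to0$. If $\zeta(s)\ge0$, then $\phi(\cdot,s)$ satisfies \eqref{sign}, because $e\le1$. If $\zeta(s)<0$, then $z>0$ for small $\ep$. In both cases (ii) and the definition of $\ell$ give
\[
-\zeta\,\frac{z-z(s)}\ep-a(s)\Big(\frac{\zeta-\zeta(s)}\ep-\theta\Big)-\ell(a(s))\le0 .
\]
If $s<S$, the right derivative in $s$ is nonpositive, that is,
\[
\zeta(s)\frac{z-z(s)}\ep+a(s)\frac{\zeta-\zeta(s)}\ep+\ell(a(s))+2A\theta\le0 .
\]
The sum of these inequalities yields $A\theta\le|P-P(s)|^2/2\ep$, which is false for small $\ep$. Hence $s=S$. Letting $\ep\to0$ and then $\theta\to0$, we find $U(\bar P)+\int_0^S\ell(a)\ge0$. This proves \eqref{low}.

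\smallskip
\emph{Step 3. A lower bound for $W$.} Choose $\delta\in(0,\delta_0/4)$ such that $U+2\delta\le W$ on $N\cap\{|P|=r\}$. We claim that
\begin{equation}\label{min}
W\ge\min(p\zeta,\,U+\delta)\quad\text{in }N .
\end{equation}
Let $k(s):=-j^{-1}\log(1+\exp(-js))$, with $j$ so large that $k(\delta)>-\delta$. Then $0<k'<1$ and $k(s)\le\min(s,0)$, and $k(s)\to\min(s,0)$ as $j\to\infty$. Set
\[
\Phi:=p\zeta+k(U+\delta-p\zeta)\le\min(p\zeta,U+\delta).
\]
Since $\Phi$ is increasing in both $U$ and $p\zeta$, and $p>0$, we have $\Phi(0,\zeta)\le\Phi(0,-e\zeta)$ for $\zeta<0$.

Let $\phi$ be an upper test for $\Phi$ at $P$ with $\phi(P)=\Phi(P)$. Then $\tilde\phi:=p\zeta+k^{-1}(\phi-p\zeta)$ is an upper test for $U$ at $P$, and $D\phi(P)$ is a convex combination of $D\tilde\phi(P)$ and $(0,p)$. By Step 1 and the convexity of $h_{\kappa/2}$,
\begin{equation}\label{Phi}
-\zeta\phi_z+h_{\kappa/2}(\phi_\zeta)\le0\qquad\text{if }P\notin\Gamma_+\cup\{0\}\text{ and }U(P)>-\delta_0 .
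\end{equation}

Let $\bar P$ maximize $\Phi-W$ over $N$. By the inequalities on $\Gamma_+$, we may take $\bar P\notin\Gamma_+$. The maximum is at least $k(\delta)>-\delta$. This implies that $|\bar P|<r$, that $W(\bar P)<\delta_0/2$, and that $U\ge\Phi-\delta>-\delta_0$ wherever $\Phi$ is close to $\Phi(\bar P)$. Therefore \eqref{Phi}, (iii) and Lemma \ref{doubling} force $\bar P=0$. Thus $\Phi-W\le k(\delta)<0$, and \eqref{min} follows as $j\to\infty$.

\smallskip
\emph{Step 4. The region outside $\Sigma_A$.} For each $A$, \eqref{low} and \eqref{min} show that $W\ge p\zeta$ at the points of $\Sigma_A$ close to $0$. The remaining points are expensive to reach when $e=0$, so there we use the equation for $W$ instead of a bound for $U$.

Fix $\delta_2>0$ with $2\delta_2<\delta_1$ and $4C_1\delta_2\le\delta$, and set
\[
\zeta_A:=\delta_2A^{1-m'},\qquad T_A:=\{0\le\zeta\le\zeta_A,\ 0\le2Az\le\zeta^2\},\qquad\omega_A:=\max_{T_A}\,(p\zeta-W)\ge0 .
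\]
As $A\to\infty$, the set $T_A$ shrinks to $0$, so $\omega_A\to0$ by lower semicontinuity. On the side $2Az=\zeta^2$ of $T_A$ we have $\lambda_A\le2\zeta_A$, and \eqref{low} gives $U\ge-\delta/2$. By \eqref{min}, $W\ge p\zeta$ on this side for large $A$. Let
\[
\psi:=p\zeta+\Lambda(z-\zeta^2/A),\qquad\Lambda:=2A\omega_A/\zeta_A^2 .
\]
In $T_A$ we have $\psi\le p\zeta-\omega_A(\zeta/\zeta_A)^2$. Hence $\psi\le W$ on the two sides $2Az=\zeta^2$ and $\zeta=\zeta_A$.

Next, $|\psi_\zeta-p|=2\Lambda\zeta/A\le4\omega_A/\zeta_A$ in $T_A$, and $\zeta_A^{1-m}=A\delta_2^{1-m}$. The growth of $h'$ then gives, in $T_A$,
\[
-\zeta\psi_z+h(\psi_\zeta)\le h(p)-\Lambda\zeta\Big(1-\frac CA-C\Big(\frac{\omega_A}{\delta_2}\Big)^{m-1}\Big).
\]
We fix $A$ so large that the bracket is positive. The right side is then negative. A negative minimum of $W-\psi$ over $T_A$ would occur off the two sides, at a point with $\zeta>0$ and $W<\delta_0$, and would contradict (iii). Thus $W\ge\psi$ in $T_A$.

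We have shown that $W\ge p\zeta-\Lambda\zeta^2/A$ in a full neighborhood of $0$ in $N$. Since $p>0$ and $h(p)<0$, this contradicts (iii).
\end{proof}

\section{Time dependent problems in a domain}

We first describe the argument informally. The impact condition moves a maximum point of $u-w$ off $\Gamma_+$, and Lemma \ref{doubling} excludes the interior and $\Gamma_-$. Near $\Gamma_0$ the natural gauge is $|\zeta|+\sqrt z$, and $u$ and $w$ may behave like cones in this gauge, with no tests at all. However, the impact does not act on time or on the tangential position and velocity. If the derivatives in these variables could be replaced by constants, we would be in the situation of Lemma \ref{key}.

Freezing the tangential derivatives at a contact point, so as to obtain a stationary problem in the normal variables, is a technique of Lions and Souganidis \cite{LS}. They use a blow-up and a Lipschitz bound. No such bound is available here, so we work at a fixed scale and absorb the errors with \eqref{H2}.

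We need one preliminary fact, whose proof follows \cite[Section 4]{BDR}.

\begin{lemma}\label{strong}
On $\Gamma_+\times(0,T)$, subsolutions satisfy $u\le u\circ R$ and supersolutions satisfy $w\ge w\circ R$.
\end{lemma}

\begin{proof}
Let $Z_0\in\Gamma_+$ with $t_0>0$. Let $Z_\ep$ maximize $u-\phi$ near $Z_0$, where $\phi:=|Z-Z_0|^2/\ep+\Lambda_\ep\rho(x)$. Since $-v\cdot D\rho>0$ near $Z_0$, we can choose $\Lambda_\ep>0$ so that $\cH[\phi]>0$ there. Then $Z_\ep\to Z_0$ and $u(Z_\ep)\to u(Z_0)$. By \eqref{def}, $Z_\ep\in\Gamma_+$ and $u(Z_\ep)\le u(RZ_\ep)$, and we let $\ep\to0$. The proof for $w$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: comparison]
Suppose that $\sup_Q(u-w)>0$.

\smallskip
\emph{Step 1. A strict subsolution.} For $\mu\in[1/2,1)$ and $\beta\in(0,1)$, let
\[
\tilde u:=\mu u-\beta\log\langle v\rangle-2C_0(1-\mu)t-\frac\beta{T-t}.
\]
Since $|R_xv|\le|v|$, we have $\tilde u\le\tilde u\circ R$ on $\Gamma_+$. Since $n\cdot D_v\log\langle v\rangle=0$ on $\Gamma_0$, the last alternative in \eqref{def} keeps its form for $\tilde u$. By \eqref{H2}, the first alternative implies, for an upper test $\phi$ for $\tilde u$,
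\[
\phi_t-v\cdot D_x\phi+H(Z,q)+(1-\mu)(c_0|q|^m+C_0)\le0,\qquad q:=D_v\phi+\beta v/\langle v\rangle^2 .
\]
If $\beta$ is small in terms of $\mu$, then \eqref{H1} gives $\cH[\phi]+\kappa_0(1+|D_v\phi|^m)\le0$ for some $\kappa_0>0$.

For $\mu$ close to $1$ and $\beta$ small, $\tilde u-w$ attains its maximum at some $Z_0$ with $t_0>0$. If $Z_0\in\Gamma_+$, then $RZ_0$ is also a maximum point, so we may assume that $Z_0\notin\Gamma_+$. By Lemma \ref{doubling}, $Z_0\in\Gamma_0$.

\smallskip
\emph{Step 2. Normal coordinates.} Let $\pi(y)$ be a $C^3$ parametrization of $\partial\Omega$ near $x_0$, and set
\[
x=\Psi(y,z):=\pi(y)-z\,n(\pi(y)),\qquad v=D\Psi(y,z)(\eta,\zeta).
\]
This is a $C^1$ change of the variables $(x,v)$. We write $\tau:=(y,\eta,t)$ and $P:=(z,\zeta)$, so that $Z_0=(\tau_0,0)$. On $\{z=0\}$ we have $\zeta=-v\cdot n$ and $\phi_\zeta=-n\cdot D_v\phi$, and $R$ fixes $\tau$ and sends $\zeta$ to $-e\zeta$. With $q:=(D_\eta\phi,\phi_\zeta)$,
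\[
\cH[\phi]=\phi_t-\eta\cdot D_y\phi-\zeta\phi_z+\hat H(Z,q),\qquad\hat H(Z,q):=H(Z,D\Psi^{-T}q)+\hat b(Z)\cdot q,
\]
where $\hat b:=D\Psi^{-1}D^2\Psi[(\eta,\zeta),(\eta,\zeta)]$ is continuous. On $\{z=0\}$ the last column of $D\Psi^{-T}$ is $-n$. By \eqref{H4}, $\hat H(Z_0,\cdot)$ is therefore convex in its last argument.

We subtract $|\tau-\tau_0|^2+|P|^2$ from $\tilde u$, and keep the name $\tilde u$. This makes the maximum strict and respects both boundary conditions. By \eqref{H1} and \eqref{H3}, this change and the replacement of $\hat H(Z,\cdot)$ by $\hat H(Z_0,\cdot)$ cause errors $o(1)(1+|q|^m)$ as $Z\to Z_0$.

Fix a small $\kappa>0$ and let $F(q):=\hat H(Z_0,q)+\kappa(1+|q|^m)$. Let $\mathcal B$ be a small closed ball around $\tau_0$, and $N$ a small closed half-disc around $0$. In $\mathcal B\times N$, the differential inequalities for $\tilde u$ and for $w$ imply, respectively,
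\begin{equation}\label{frozen}
\begin{aligned}
\phi_t-\eta\cdot D_y\phi-\zeta\phi_z+F(q)&\le-3\kappa(1+|q|^m),\\
\phi_t-\eta\cdot D_y\phi-\zeta\phi_z+F(q)&\ge0 .
\end{aligned}
\end{equation}

\smallskip
\emph{Step 3. Freezing the tangential derivatives.} Let $(\bar\tau,\bar\tau',\bar P)$ maximize
\[
\tilde u(\tau,P)-w(\tau',P)-|\tau-\tau'|^2/2\ep
\]
over $\mathcal B\times\mathcal B\times N$. As before, we may take $\bar P\notin\Gamma_+$. As $\ep\to0$, the maximum point tends to $(\tau_0,\tau_0,0)$ and $|\bar\tau-\bar\tau'|^2/\ep\to0$. We fix $\ep$ so small that $\bar\tau,\bar\tau'$ are interior to $\mathcal B$, $\bar P$ is not on the circular part of $\partial N$, and $|\bar\tau-\bar\tau'|^2/\ep<\kappa/2$. With $\xi=(\xi_y,\xi_\eta,\xi_t):=(\bar\tau-\bar\tau')/\ep$, define
\begin{align*}
u_1(\tau,P)&:=\tilde u(\tau,P)-\tilde u(\bar\tau,\bar P)-\xi\cdot(\tau-\bar\tau)-|\tau-\bar\tau|^2/\ep,\\
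w_1(\tau',P)&:=w(\tau',P)-w(\bar\tau',\bar P)-\xi\cdot(\tau'-\bar\tau')+|\tau'-\bar\tau'|^2/\ep .
\end{align*}
Expanding $|\tau-\tau'|^2$ around $(\bar\tau,\bar\tau')$, we get $u_1(\tau,P)\le w_1(\tau',P)$ for all $\tau,\tau',P$. Both sides vanish at $(\bar\tau,\bar\tau',\bar P)$. Hence
\[
U(P):=\max_{\tau\in\mathcal B}\big(u_1(\tau,P)-|\tau-\bar\tau|^2\big),\qquad W(P):=\min_{\tau'\in\mathcal B}\big(w_1(\tau',P)+|\tau'-\bar\tau'|^2\big)
\]
satisfy $U\le W$ and $U(\bar P)=W(\bar P)=0$. They are upper and lower semicontinuous, respectively, and they inherit (i) of Lemma \ref{key} from Lemma \ref{strong}.

We have $u_1(\cdot,\bar P)\le0$. By upper semicontinuity, if $P\to\bar P$ and $\liminf U(P)\ge0$, then the maximizers in the definition of $U(P)$ tend to $\bar\tau$. The symmetric statement holds for $W$. Consequently, if $\delta_0$ and $|P-\bar P|$ are small, the maximizers are as close to $\bar\tau$ as we wish when $U(P)>-\delta_0$, and the minimizers are as close to $\bar\tau'$ as we wish when $W(P)<\delta_0$.

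At such points, a test $\phi(P)$ for $U$ or $W$ gives a test for $\tilde u$ or $w$ whose $P$-gradient is $D\phi$ and whose $\tau$-gradient is close to $\xi$. Let $\bar\eta,\bar\eta'$ be the $\eta$-components of $\bar\tau,\bar\tau'$, so that $|(\bar\eta-\bar\eta')\cdot\xi_y|<\kappa/2$, and set
\[
h(p):=\xi_t-\bar\eta\cdot\xi_y+F(\xi_\eta,p)+\kappa(1+|p|^m).
\]
This function is convex, and $|h'|\le C(1+|p|^{m-1})$. By \eqref{H1}, replacing the tangential quantities in \eqref{frozen} by their limits causes an error of at most $\frac\kappa2(1+|\phi_\zeta|^m)$. Thus (ii) and (iii) of Lemma \ref{key} hold near $\bar P$.

Since $U-W$ has a maximum at $\bar P$, this contradicts Lemma \ref{key} if $\bar P=0$, and Lemma \ref{doubling} otherwise.
\end{proof}

Before turning to existence, we note that classical inequalities are compatible with \eqref{def}. If $\psi$ is $C^1$ and $\phi$ is a lower test for $\psi$ at a point of $\Gamma_-\cup\Gamma_0$, then $D_x(\psi-\phi)=-\lambda n$ with $\lambda\ge0$, and the other derivatives agree. Hence $\cH[\phi]=\cH[\psi]-\lambda v\cdot n\ge\cH[\psi]$. So $\psi$ has the supersolution property wherever $\cH[\psi]\ge0$, provided that $\psi\ge\psi\circ R$ on $\Gamma_+$. The same holds for subsolutions, with the signs reversed.

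\begin{proof}[Proof of Theorem \ref{main}: existence]
We use Perron's method (Ishii \cite{I}), and give the details which involve the boundary.

\emph{Barriers.} Let $\chi:[0,\infty)\to[0,1]$ be smooth, nonincreasing and compactly supported, and let $G:=\|g\|_\infty-\chi(|v|)(\|g\|_\infty-g)$. Then $G\ge g$, and $G\ge G\circ R$ on $\Gamma_+$. Choose a smooth $G_\delta$, equal to $\|g\|_\infty$ for large $|v|$, with $|G_\delta-G|\le\delta$. Let $\Lambda>\|D_vG_\delta\|_\infty$ and
\begin{equation}\label{barrier}
\psi:=G_\delta+4\delta+3\delta\tanh(\Lambda\,v\cdot n(x)/\delta).
\end{equation}
On $\Gamma_+$ we have $G_\delta-G_\delta\circ R\ge-2\min(\delta,\Lambda v\cdot n)$. Since $3\tanh s\ge2\min(1,s)$ for $s\ge0$, it follows that $\psi\ge\psi\circ R$. Moreover $\psi\ge g$ everywhere, $\psi\le g+8\delta$ where $\chi=1$, and $\psi>\|g\|_\infty$ for large $|v|$. For large $C$, the function $\min(\psi+Ct,\|g\|_\infty+C_0t)$ is therefore a supersolution. Subsolutions are built symmetrically.

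Let $u$ be the supremum of all subsolutions which are at most $g$ at $t=0$. By comparison with the barriers, $u$ is bounded and $u^*=u_*=g$ at $t=0$.

\emph{$u^*$ is a subsolution.} Let $u^*-\phi$ have a strict local maximum at $Z$. There are subsolutions $u_k\le u$, and maximum points $Z_k\to Z$ of $u_k-\phi$ over a fixed neighborhood, with $u_k(Z_k)\to u^*(Z)$. The first and third alternatives in \eqref{def} pass to the limit. So does the second if $Z\in\Gamma_+$. If the second holds along a subsequence and $Z\in\Gamma_0$, then $RZ_k\to Z$, and maximality gives $\phi(Z_k)\le\phi(RZ_k)$. Hence $n\cdot D_v\phi(Z)\le0$.

\emph{$u_*$ is a supersolution.} Otherwise all the alternatives fail for some $\phi$ such that $u_*-\phi$ has a strict local minimum $0$ at $\bar Z$. Let $\hat u:=\max(u^*,\phi+\delta)$ in a small ball around $\bar Z$ on which $\cH[\phi]<0$, and let $\hat u:=u^*$ elsewhere. The part of the ball where $\phi+\delta\ge u_*$ shrinks to $\bar Z$ as $\delta\to0$.

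For small $\delta$, the points $Z\in\Gamma_+$ of this set satisfy $\phi(Z)+\delta\le\hat u(RZ)$. If $\bar Z\in\Gamma_+$, this follows from $\phi(\bar Z)<u_*(R\bar Z)$. If $\bar Z\in\Gamma_0$, it follows from $n\cdot D_v\phi(\bar Z)<0$. In the other cases there are no such points. So $\hat u$ is an admissible subsolution which exceeds $u$ somewhere, a contradiction.

Comparison now gives $u^*\le u_*$, and $u$ is the required solution.
\end{proof}

\section{Value functions and small noise limits are viscosity solutions}

We begin with three observations about \eqref{dyn}.

First, suppose that $X_s\in\partial\Omega$ at an interior time $s$ where $V$ is continuous. Then $\rho(X)$ has a local minimum at $s$, so $V_s\cdot n=0$. The continuous part of $K$ thus acts only on $\Gamma_0$. Consequently, the terms due to $K$ in the chain rule for $\psi(X_s,V_s)$ are nonpositive if $\psi\ge\psi\circ R$ on $\Gamma_+$, since this implies $n\cdot D_v\psi\ge0$ on $\Gamma_0$. With $\psi=\langle v\rangle$, Gronwall's lemma gives, for $\ep\le1$ and $t\le T$,
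\begin{equation}\label{energy}
\sup_{s\le t}\langle V_s\rangle\le C\Big(\langle v\rangle+\int_0^t|\alpha_s|\,ds+\sqrt\ep\,\sup_{s\le t}|M_s|\Big),
\end{equation}
where $M$ is a continuous martingale with $M_0=0$ and quadratic variation at most $Cs$.

Second, we use the existence theorem of \cite{PS}. For a $C^3$ constraint, any $e\in[0,1]$ and a locally Lipschitz force, it provides a trajectory from every state outside $\Gamma_+$, on a time interval which depends only on a priori bounds. In view of \eqref{energy}, every constant control has a trajectory on $[0,T]$ from every point of $\mathcal D$.

Third, we describe what happens when the subsolution property fails. Let $\bar u$ be bounded and upper semicontinuous, let $\bar u-\phi$ have a strict local maximum $0$ at $\bar Z$ with $\bar t>0$, and suppose that all the alternatives in \eqref{def} fail. Let $O:=\{Z\in Q:|Z-\bar Z|<r\}$. For a solution of \eqref{dyn} with $Z_{0-}\in O$, let $\theta:=\inf\{s\ge0:Z_s\notin O\}\le2r$.

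\begin{lemma}\label{exit}
For all small $r$, we have $\cH[\phi]>0$ on $\overline O$, and the terms due to $K$ in the chain rule for $\phi(Z_s)$ are nonpositive on $[0,\theta)$. Moreover, there are $c>0$ and a compact set $\mathcal K$, containing $(Z_{\theta-},Z_\theta)$ for every such solution, with
\begin{equation}\label{gap}
\bar u(Z'')\le\phi(Z')-c\quad\text{for all }(Z',Z'')\in\mathcal K .
\end{equation}
The symmetric statement holds when the supersolution property fails.
\end{lemma}

\begin{proof}
Let $\mathcal K$ consist of the pairs $(Z,Z)$ with $|Z-\bar Z|=r$, and of the pairs $(Z,RZ)$ with $Z\in\overline O\cap(\Gamma_+\cup\Gamma_0)$ and $RZ\notin O$. For pairs of the first kind, \eqref{gap} holds because the maximum is strict.

If $\bar Z\notin\Gamma_+\cup\Gamma_0$, there are no other pairs and no reaction in $O$. If $\bar Z\in\Gamma_+$, any impact leads out of $O$, and \eqref{gap} follows from $\bar u(R\bar Z)<\phi(\bar Z)$. If $\bar Z\in\Gamma_0$, then $RZ$ is close to $\bar Z$, where $n\cdot D_v\phi>0$. So the reaction decreases $\phi$, and pairs of the second kind satisfy $\bar u(RZ)\le\phi(RZ)-c\le\phi(Z)-c$.
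\end{proof}

\begin{proof}[Proof of Theorem \ref{control}]
The growth of $L$ shows that any maximizer $\alpha$ in the definition of $H(Z,p)$ satisfies $c|p|^m-C\le|\alpha|^{m'}\le C(1+|p|^m)$. This gives \eqref{H1} and \eqref{H3}. It also gives \eqref{H2}, because $\mu H(Z,p/\mu)\ge H(Z,p)+(1-\mu)L(Z,\alpha)$. Finally, $H$ is convex in $p$.

The value function is bounded, as one sees with $\alpha=0$. It satisfies the dynamic programming principle, since trajectories can be restricted and concatenated.

Suppose that $\bar u=u^*$ is not a subsolution, and take $\bar Z$ and $\phi$ as above. For some constant $\alpha$ and small $r$,
\[
\phi_t-v\cdot D_x\phi-(b+\alpha)\cdot D_v\phi-L(\cdot,\alpha)>0\quad\text{in }O .
\]
Following a trajectory with this control from any $Z\in O$, we obtain from Lemma \ref{exit}
\[
u(Z)\le\int_0^\theta L\,ds+u(Z_\theta)\le\int_0^\theta L\,ds+\phi(Z_{\theta-})-c\le\phi(Z)-c .
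\]
This contradicts $u^*(\bar Z)=\phi(\bar Z)$. If $u_*$ is not a supersolution, the reversed differential inequality holds in $O$ for all $\alpha$. Every trajectory from $Z\in O$ then costs at least $\phi(Z)+c$, which is again a contradiction.

It remains to check the initial value. Nearly optimal controls are bounded in $L^{m'}$. By \eqref{energy}, their velocities are bounded, locally uniformly in $v$. The chain rule for the function \eqref{barrier} and for its lower counterpart $\psi_-$ then gives, for bounded $v$,
\[
\psi_-(x,v)-Ct^{1/m}\le u(x,v,t)\le\psi(x,v)+Ct .
\]
Hence $u^*=u_*=g$ at $t=0$, and Theorem \ref{main} concludes the proof.
\end{proof}

The next proof follows the logarithmic transformation method (Evans and Ishii \cite{EI}, Feng and Kurtz \cite{FK}), with the half-relaxed limits of Barles and Perthame \cite{BP}.

\begin{proof}[Proof of Theorem \ref{LDP}]
\emph{Step 1. Laplace asymptotics.} Let $T>S$ and $f\in C(\overline\Omega\times[0,T])$. We use Theorem \ref{control} with $g=0$ and $L=\frac12|\sigma^{-1}\alpha|^2+f(x,t)$, so that $H=-b\cdot p+\frac12|\sigma^Tp|^2-f$. To a weak solution on $[0,t]$ with $\alpha=0$ we associate
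\[
J^\ep:=-\ep\log\mathbb E\exp\Big(-\frac1\ep\int_0^tf(X_s,t-s)\,ds\Big),\qquad|J^\ep|\le\|f\|_\infty t .
\]
For $Z\in Q$, let $u^\ep(Z)$ and $w^\ep(Z)$ be the supremum and the infimum of $J^\ep$ over all weak solutions with $Z_{0-}=Z$. If there are none, set $u^\ep(Z)=-\|f\|_\infty t$ and $w^\ep(Z)=\|f\|_\infty t$. Let $\bar u$ be the upper half-relaxed limit of $u^\ep$, and $\underline w$ the lower half-relaxed limit of $w^\ep$. Both vanish at $t=0$.

Suppose that $\bar u$ is not a subsolution, and take $\bar Z$, $\phi$, $O$ and $c$ as in Lemma \ref{exit}. Since $-\|f\|_\infty t$ is a subsolution lying below $\bar u$, we have $\bar u(\bar Z)>-\|f\|_\infty\bar t$. Hence, along a sequence $\ep\to0$, there are weak solutions starting from points $Z^\ep\to\bar Z$ with $J^\ep\to\bar u(\bar Z)$.

We replace $\phi$ by a smooth function which is close to it in $C^1$. We can do this so that the signs of $\cH[\phi]$ and of the reaction terms are preserved, and $\phi$ changes by less than $c/8$. By \eqref{gap} and compactness, $u^\ep(Z'')\le\phi(Z')-c/2$ on $\mathcal K$ for small $\ep$. Let
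\[
Y_s:=\exp\Big(-\frac1\ep\Big(\phi(Z_s)+\int_0^sf(X_{s'},t-s')\,ds'\Big)\Big).
\]
By It\^o's formula, before $\theta$ the drift of $Y$ is $\ep^{-1}Y(\cH[\phi]+O(\ep))\ge0$, and the reaction does not decrease $Y$. Thus $\mathbb E\,Y_{\theta-}\ge\exp(-\phi(Z^\ep)/\ep)$.

On the canonical space, the conditional law of the shifted process, given the past up to $\theta$, is almost surely that of a weak solution starting from $Z_\theta$. Therefore
\[
\exp(-J^\ep/\ep)\ge\exp(c/2\ep)\,\mathbb E\,Y_{\theta-},\qquad\text{and so}\qquad J^\ep\le\phi(Z^\ep)-c/2 .
\]
This contradicts $J^\ep\to\bar u(\bar Z)$. The same argument, with the inequalities reversed, shows that $\underline w$ is a supersolution.

By Theorems \ref{main} and \ref{control}, $\bar u\le u\le\underline w$, where $u$ is the value function. For the given processes $X^\ep$, this means that
\begin{equation}\label{laplace}
\lim_{\ep\to0}-\ep\log\mathbb E\exp\Big(-\frac1\ep\int_0^Sf(X^\ep_s,S-s)\,ds\Big)=\inf_\xi\Big\{I(\xi)+\int_0^Sf(\xi_s,S-s)\,ds\Big\}.
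\end{equation}

\smallskip
\emph{Step 2. The level sets of $I$ are compact.} Consider a sequence of trajectories from $(x,v)$ whose controls are bounded in $L^2$. Their velocities are bounded by \eqref{energy}. Along each of them, $\zeta:=V\cdot D\rho(X)$ satisfies $d\zeta=\beta\,ds+dK$, with $\beta$ bounded in $L^2$. Hence $K_S$ is bounded, and $V$ is bounded in $BV$.

Along a subsequence, $X$ converges uniformly, $V$ and $K$ converge outside a countable set, and $\alpha$ converges weakly. The limit satisfies the equations \eqref{dyn}, with $dK$ carried by the contact set. The cost is lower semicontinuous, because $\sigma^{-1}\alpha$ also converges weakly.

To check the impact law, let $E(\zeta):=(\zeta^+)^2+e^2(\zeta^-)^2$. This $C^1$ function is unchanged by impacts, and $E'(0)=0$. So every trajectory satisfies
\[
E(\zeta_s)=E(\zeta_{0-})+\int_0^sE'(\zeta)\beta .
\]
These functions are equicontinuous. For the limit, $E(\zeta_s)$ is therefore continuous on $[0,S)$ and starts from $E(\zeta_{0-})$. The jumps of the limit velocity are normal, and occur only at contact times. At a contact time $s<S$ we have $\zeta_s\ge0$, and thus $\zeta_s=E(\zeta_{s-})^{1/2}$. This is the required law. The value $V_S$ does not affect $X$, and we define it by the same law.

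\smallskip
\emph{Step 3. Conclusion.} By \eqref{energy} and the exponential martingale inequality, for large $\Lambda$,
\[
\mathbb P\Big(\sup_{s\le S}|V^\ep_s|>\Lambda\Big)\le2\exp(-c\Lambda^2/\ep).
\]
So the $X^\ep$ are exponentially tight. Every sequence $\ep\to0$ then has a subsequence along which the large deviation principle holds, with some good rate function $\tilde I$ (see \cite[Chapter 3]{FK}).

Fix a path $\bar\xi$, and choose $f$ with $f(x,S-s)=j|x-\bar\xi_s|^2$. Varadhan's lemma and \eqref{laplace} give
\[
\inf_\xi\big\{\tilde I(\xi)+j\|\xi-\bar\xi\|_{L^2}^2\big\}=\inf_\xi\big\{I(\xi)+j\|\xi-\bar\xi\|_{L^2}^2\big\}.
\]
Both rate functions have compact level sets, so letting $j\to\infty$ yields $\tilde I(\bar\xi)=I(\bar\xi)$. Since the sequence was arbitrary, the theorem follows.
\end{proof}

\section{Quasi-convexity does not give comparison}

\begin{proof}[Proof of Proposition \ref{counter}]
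The derivative $H'=4p^3-2p+10$ has a single zero, so $H$ is quasi-convex. Conditions \eqref{H1}--\eqref{H3} hold with $m=4$. Let $a_1:=\sqrt{5/6}$, $a_2:=\sqrt{5/3}$ and
\[
c_i:=-\frac1{2a_i}\int_{-a_i}^{a_i}H,\qquad M_i(p):=-\int_{-a_i}^p(c_i+H)=5(a_i^2-p^2)-c_ip-\frac{p^5}5+\frac{p^3}3 .
\]
Then $c_1=5/36$ and $c_2=0$. Since $H'>0$ on $[-a_2,a_2]$, each $M_i$ is strictly concave on $[-a_i,a_i]$, and it vanishes at the end points. Also $M_1<M_2$ on $[-a_1,a_1]$. For $x\ge0$ we define, by a formula of Hopf type,
\[
W_i(x,v):=\max_{|p|\le a_i}\Big(pv+2\sqrt{xM_i(p)}\Big).
\]
We have $W_i(\lambda^2x,\lambda v)=\lambda W_i(x,v)$ for $\lambda>0$, $W_i(0,v)=a_i|v|$, and $0<W_1\le W_2$ away from the origin.

For $x>0$ the maximizer $p$ is unique and interior, and it satisfies $v\sqrt{M_i(p)}=\sqrt x\,(c_i+H(p))$. Moreover $W_{i,v}=p$ and $W_{i,x}=\sqrt{M_i(p)/x}$. Therefore
\begin{equation}\label{cone}
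c_i-vW_{i,x}+H(W_{i,v})=0 .
\end{equation}
As $(x,v)\to(0,v_0)$ with $v_0\ne0$, the maximizer tends to $\pm a_i$. By \eqref{cone}, $W_i$ is $C^1$ up to $\{x=0\}$ away from the origin. We take $\Omega=(0,l)$, with $l$ so large that $W_1>3$ for $x\ge l/2$.

The function $w:=\min(W_2,2)$ is a supersolution. Away from the origin this holds because $c_2=H(0)=0$, $w(0,\cdot)$ is even, and $w$ is constant near $x=l$. At the origin, a lower test has $\phi_t=0$ and $|\phi_v|\le a_2$. Either $\phi_v\le0$, which is the inequality on $\Gamma_0$, or $\phi_v>0$ and $\cH[\phi]=H(\phi_v)>0$.

Choose a smooth $k$ with $k(s)\le\min(s,2)$, $k(s)=s$ for $s\le1$, and $k$ constant for $s\ge2$. Choose a smooth $\chi\ge0$ with $\chi=0$ on $[0,1/2]$ and $\chi=1$ on $[1,\infty)$. Let
\[
u:=k(W_1)+t\,\big(c_1/2-C\chi(W_1)\big).
\]
If $C$ is large, \eqref{cone} gives $\cH[u]\le-c_1/2$ at $t=0$, away from the origin. Hence $\cH[u]\le0$ there for $t<T$, if $T$ is small. On both walls $u$ is even in $v$. At the origin $u$ has no upper test, since $u(0,v,t)=a_1|v|+c_1t/2$ for small $v$. Thus $u$ is a subsolution.

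We have $u(\cdot,0)\le w$, but $u(0,0,t)=c_1t/2>0=w(0,0)$ for $t>0$.
\end{proof}

\end{document}
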